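\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[nameinlink]{cleveref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gap}{gap}
\newcommand{\np}{\mathsf{NP}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\SPP}{\mathsf{SPP}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\parP}{{\oplus}\mathsf{P}}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\GapSAT}{\textup{\textsc{GapSat}}}

\begin{document}

\title{On the Computational Complexity Implied by\\Axioms of Equilibrium Refinement}
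\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In two-player games, perfect, proper, and quasi-strict equilibria are no harder to compute than Nash equilibria. We show that, unless the polynomial hierarchy collapses, this fails for every refinement meeting the requirements of Kohlberg and Mertens. They proved that every generic game has an outcome that is subgame perfect in all game trees with the same reduced normal form. We prove that finding such an outcome is hard for the entire polynomial hierarchy under randomized reductions, even in generic two-player games that have only two Nash equilibrium outcomes. We also show that for two players an oracle for $\parP$ suffices.

We then consider refinements that may fail to exist. Suppose a refinement accepts all regular equilibria and is preserved when inferior strategies are deleted. We show that either it always exists, or deciding its existence is $\np$-hard for two players and $\exists\RR$-hard for three or more players.
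\end{abstract}

\section{Introduction}
Computing a Nash equilibrium of a two-player game is $\PPAD$-complete~\cite{DGP09,CDT09}, and several classical refinements come at no additional cost. This is the case for proper, and hence perfect, equilibria~\cite{Sor12,ZAF26}, and by recent work of Hansen and Nie~\cite{HN26} for quasi-strict equilibria. Hansen and Nie also proved that deciding existence of a quasi-strict equilibrium is $\exists\RR$-complete for three or more players. Such results treat one definition at a time. Here we ask what follows from the \emph{requirements} placed on a refinement, whatever its definition may be.

The standard requirements are those of Kohlberg and Mertens~\cite{KM86}. Among them are that a solution should exist and be a connected set of equilibria, that it should respect \emph{backward induction}, and that it should be \emph{invariant}, i.e.\ depend only on the reduced normal form. By the \emph{outcome} of a strategy profile we mean its vector of expected payoffs. We call a game \emph{generic} if it has finitely many Nash equilibrium outcomes, which for any game tree is the case for almost all payoffs~\cite{KW82,KM86}. In a generic game a connected solution has a single outcome. By the other two requirements, this outcome is subgame perfect in every game tree with the same reduced normal form. We call such an outcome \emph{invariant}.

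Every generic game has an invariant outcome~\cite{KM86}. The outcome of a stable set in the sense of Mertens~\cite{Mer89} is invariant, and so is that of a metastable set~\cite{GW08} or of a hyperstable component~\cite{KM86}. A proper equilibrium comes close, since its outcome is subgame perfect in every tree with the same normal form. The only further demand is that a mixed strategy may be offered to a player as an additional pure strategy. One might therefore hope that some refinement meets the requirements and is still computable in $\PPAD$. Our main result rules this out, unless the polynomial hierarchy $\PH$ collapses.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Finding an invariant outcome of a generic two-player game is $\PH$-hard under randomized reductions and $\SPP$-hard under deterministic reductions, and it can be done in polynomial time with an oracle for $\parP$. Hardness holds for games with bounded payoffs, a normal form of polynomial size, and exactly two Nash equilibrium outcomes. It persists when the payoffs of the tree are changed arbitrarily by up to an inverse polynomial amount.
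\end{restatable}

Thus no refinement that is computable at a fixed level of $\PH$ can meet the requirements, unless $\PH$ collapses. This gives a computational explanation of why the known definitions that do meet them rely on topological degree, homology, or quantification over games of unbounded size. In our hard instances both outcomes are given by quasi-strict equilibria that are easy to write down, so the entire difficulty lies in selecting between them.

The upper bound limits how far the lower bound can be improved. Deterministic $\np$-hardness would imply $\np\subseteq\parP$, and $\mathsf{PSPACE}$-hardness would imply $\mathsf{PSPACE}=\parP$. For games with two given outcomes we determine the complexity exactly: the problem is equivalent to the promise version of $\SPP$. For arbitrarily many outcomes we leave open the gap between this class and $\parP$.

The proof has two parts. We first show that, in a game with sufficiently varied strategies, an outside option of index zero is not subgame perfect in some equivalent tree. The Hopf extension theorem provides incentives for player~2 under which there is no equilibrium. We create these incentives by offering player~1 finitely many mixtures of her existing strategies. We then construct a game with one outside option for each player, where the two options have indices $g$ and $1-g$ for a signed count $g$ of the satisfying assignments of a formula. When $g\in\{0,1\}$, the invariant outcome reveals~$g$. By a theorem of Toda and Ogiwara~\cite{TO92} this suffices to decide any language in $\PH$.

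Our second result concerns refinements that need not exist. Let $\cR$ assign to every $n$-player strategic form game $G$ a set $\cR(G)$ of its Nash equilibria, subject to two conditions.
\begin{enumerate}[label=(R\arabic*)]
\item Every regular equilibrium of $G$ belongs to $\cR(G)$.
\item If $x\in\cR(G)$ and $G'$ is obtained from $G$ by deleting pure strategies that are not best responses to $x$, then $x\in\cR(G')$.
\end{enumerate}

\begin{restatable}{theorem}{dichotomy}\label{thm:dichotomy}
Fix $n\ge2$ and let $\cR$ satisfy \textup{(R1)} and \textup{(R2)}. Either $\cR(G)\neq\varnothing$ for every $n$-player game $G$ with rational payoffs, or deciding whether $\cR(G)\ne\varnothing$ is $\np$-hard if $n=2$ and $\exists\RR$-hard if $n\ge3$.
\end{restatable}

This contains the hardness result of Hansen and Nie, apart from its restriction to zero-sum games. It applies equally to regular, essential, strictly perfect, and test-set equilibria. In particular, existence of a test-set equilibrium~\cite{MM18} is $\exists\RR$-complete for every fixed $n\geq 3$.

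\subsection{Related work}
Hansen, Miltersen, and S{\o}rensen~\cite{HMS10} proved $\np$-hardness of \emph{verifying} several refinements, including strategic stability, in three-player games. For the problem of \emph{finding} a solution, Goldberg, Papadimitriou, and Savani~\cite{GPS13} proved $\mathsf{PSPACE}$-completeness for the equilibria selected by specific path-following procedures. Zhang et al.~\cite{ZAF26} proved $\np$-hardness for proper equilibria of games on general polytopes. These results concern particular solution concepts. \Cref{thm:main} applies to all concepts with the stated properties. It does not cover the original stable sets of~\cite{KM86}, which may violate backward induction.

Govindan and Wilson~\cite{GW06,GW12} derived strategic stability from stronger forms of invariance and backward induction. The index of outside options was studied by Hauk and Hurkens~\cite{HH02} and von Schemde~\cite{vSc05}. The idea of removing a component of index zero by combining the Hopf theorem with duplicate strategies is due to Govindan and Wilson~\cite{GW05}; see also Pahl and Pimienta~\cite{PP25}. Those constructions perturb the payoffs of the equivalent game, whereas \Cref{lem:zero} must leave them unchanged. Our counting gadget is an imitation game in the sense of McLennan and Tourky~\cite{MT10}. The proof of \Cref{thm:dichotomy} builds on the use of fallback strategies in~\cite{GZ89,CS08,BH22}, and its two-player case adapts the clique game of Gilboa and Zemel~\cite{GZ89}.

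\section{Preliminaries}
We write $\Delta_n$ for the probability simplex in $\RR^n$, $e_i$ for the unit vectors, and $\one$ for the all-ones vector. In an $m\times n$ bimatrix game $(A,B)$, the players choose $x\in\Delta_m$ and $y\in\Delta_n$, and $BR_1(y)$ is the set of rows maximizing $Ay$. An equilibrium is \emph{quasi-strict} if all pure best responses have positive probability. It is \emph{regular} if, in addition, the equations making each player indifferent on her support have a nonsingular Jacobian, as a system on the product of the faces given by the supports~\cite{vD91}.

All extensive form games are finite and have perfect recall. The \emph{reduced normal form} is obtained from the normal form by successively deleting pure strategies that are payoff equivalent, for all players, to mixtures of the remaining ones. Two games are \emph{equivalent} if they have the same reduced normal form.

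\begin{definition}[Invariant outcome]
An outcome of a game $\Gamma$ is \emph{invariant} if every extensive form game equivalent to $\Gamma$ has a subgame perfect equilibrium with this outcome.
\end{definition}

The following standard example, in the manner of~\cite{KM86}, illustrates the definition.

\begin{example}\label{ex:bos}
Player~1 either takes an outside option with payoffs $(2,2)$ or enters the game on the left.
\[
\begin{array}{|c|c|}\hline 3,1&0,0\\\hline 0,0&1,3\\\hline\end{array}
\qquad\qquad
\begin{array}{|c|c|}\hline 3,1&0,0\\\hline 0,0&1,3\\\hline 9/4,\,7/4&3/2,\,3/2\\\hline\end{array}
\]
The outcome $(2,2)$ is subgame perfect. The last row on the right is the mixture with weight $3/4$ on the outside option and $1/4$ on the first row, so using this subgame instead gives an equivalent tree. By iterated strict dominance its only equilibrium outcome is $(3,1)$. Hence $(2,2)$ is not invariant.
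\end{example}

The equilibria of a game form finitely many connected components. The \emph{index} of a component is its fixed point index under the best-response correspondence. We use the following standard facts; see~\cite{Sha74,GW97,Rit02,McL18}.

\begin{proposition}\label{prop:index}
In two-player games the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The indices of all components sum to $1$. If the payoffs vary continuously and no equilibrium ever lies on the boundary of a given open set of profiles, then the total index in this set is constant.
\item Deleting strategies that are not best responses at any point of a component preserves its index.
\item Let the columns of $U$ and $V$ be bases of the direction spaces of the two support faces of a regular equilibrium, both of dimension $r$. Its index is the sign of $(-1)^r\det(U^\top AV)\det(U^\top BV)$.
\item If a component has nonzero index and a single outcome, then this outcome is invariant.
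\end{enumerate}
\end{proposition}

Item~(iv) combines three results. Equivalence preserves the index~\cite{GW97}. A component of nonzero index contains a stable set and thus a proper equilibrium~\cite{DR03,Mer89}. Finally, a proper equilibrium gives a sequential equilibrium outcome of every tree with that normal form~\cite{KM86}.

We also need to compute the index on the simplex of one player. For $\lambda>0$, let $b_1(y)\in\Delta_m$ and $b_2(x)\in\Delta_n$ have coordinates proportional to $\exp(\lambda(Ay)_i)$ and $\exp(\lambda(B^\top x)_j)$. As $\lambda\to\infty$, the map $(x,y)\mapsto(b_1(y),b_2(x))$ approximates the best-response correspondence, and may therefore be used to compute the index.

\begin{proposition}\label{prop:compose}
Let $O$ be relatively open in $\Delta_n$, and suppose that no equilibrium has $y$ on the relative boundary of $O$. For all large $\lambda$, the total index of the equilibria with $y\in O$ is the fixed point index of $b_2\circ b_1$ on $O$.
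\end{proposition}
\begin{proof}
The maps $(b_1(y),b_2((1-s)x+sb_1(y)))$, for $s\in[0,1]$, have the same fixed points. For large $\lambda$ none has $y$ on the boundary of $O$. At $s=1$ the second coordinate does not depend on $x$. We may then deform the first coordinate to a constant and apply the product formula for the index.
\end{proof}

\begin{proposition}[Hopf extension theorem, see~\cite{Hir76}]\label{prop:hopf}
Let $Y\subseteq\RR^r$, $r\geq1$, be compact and convex with nonempty interior. If a continuous map $Y\to\RR^r$ has no zero on $\partial Y$ and has degree $0$, then its restriction to $\partial Y$ extends to a continuous map $Y\to\RR^r\setminus\{0\}$.
\end{proposition}

We turn to complexity classes. The class $\GapP$ consists of the differences of two $\#\mathsf P$ functions. A language is in $\SPP$ if its characteristic function is in $\GapP$~\cite{FFK94}, and in $\parP$ if its characteristic function is the parity of a $\#\mathsf P$ function. For a 3CNF formula $\varphi(z_1,\dots,z_k)$, let
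\[
\gap(\varphi)=\#\{z:\varphi(z)=1,\ z_1=1\}-\#\{z:\varphi(z)=1,\ z_1=0\}.
\]
By the parsimonious Cook--Levin reduction, every $\GapP$ function has the form $w\mapsto\gap(\varphi_w)$, with $\varphi_w$ computable in polynomial time. The problem \GapSAT{} asks for a bit that equals $\gap(\varphi)$ whenever $\gap(\varphi)\in\{0,1\}$. It is thus complete for the promise version of $\SPP$. The next result makes it $\PH$-hard under randomized reductions.

\begin{theorem}[{Toda and Ogiwara~\cite[Lemma~2.3]{TO92}}]\label{thm:to}
For every $L\in\PH$ there is $g\in\GapP$ such that for every $w$, with probability at least $3/4$ over a uniformly random string $r$ of polynomial length, $g(w,r)$ is $1$ if $w\in L$ and $0$ otherwise.
\end{theorem}

The class $\exists\RR$ consists of the problems reducible in polynomial time to the existential theory of the reals. We use the following form of a result of Schaefer~\cite{Sch13}, obtained by summing the squares of his quadratic equations; see also~\cite{BH22}.

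\begin{theorem}\label{thm:quartic}
Let $p$ be a nonnegative integer polynomial of degree at most $4$. It is $\exists\RR$-hard to decide whether $p$ has a real zero, under the promise that it has either a zero in the unit ball or no real zero.
\end{theorem}

\section{Elimination of outside options of index zero}
Let $G=(A,B)$ be an $m\times n$ game with $n\geq2$, and let player~1 have an outside option with payoffs $(t,t')$. We say that $G$ is \emph{rich} if the cone
\[
\bigl\{\bigl((A-t\one\one^\top)^\top\xi,\ B^\top\xi+c\one\bigr):\xi\in\RR^m_{\ge0},\ c\in\RR\bigr\}\subseteq\RR^n\times\RR^n
\]
has an interior point of the form $(a,0)$. In a rich game, mixtures of rows can vary the payoffs of player~1 and the incentives of player~2 independently. In \Cref{ex:bos}, the two equilibria that are worse for player~1 than her option have indices $+1$ and $-1$. We show that in rich games such a cancellation is all that is needed.

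\begin{lemma}\label{lem:zero}
Suppose that $G$ is rich, that $\max_i(Ay)_i<t$ for some $y\in\Delta_n$, and that no equilibrium of $G$ pays player~1 exactly $t$. Suppose also that the equilibria paying her less than $t$ have total index $0$. Then one can add finitely many rows to $G$, each a mixture of the outside option and a nonzero combination of rows of $G$, such that every equilibrium of the new game is an equilibrium of $G$ paying her more than $t$.
\end{lemma}

\begin{proof}
We may assume $t=0$. Define
\[
v(y)=\max_i(Ay)_i,\qquad Y=\{y\in\Delta_n:v(y)\le0\},\qquad Z=\{y\in\Delta_n:v(y)=0\}.
\]
Interiors and boundaries are taken in the affine hull of $\Delta_n$. Since $v$ is convex and somewhere negative, $Y$ is convex with nonempty interior, and $\partial Y=Z\cup(Y\cap\partial\Delta_n)$.

We first construct a continuous map $f$ from $Y$ to the interior of $\Delta_n$ such that
\begin{equation}\label{eq:improve}
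\bigl(B(f(y)-y)\bigr)_i>0\qquad\text{for all }y\in Z\text{ and }i\in BR_1(y).
\end{equation}
Let $z\in Z$. As no equilibrium pays $0$, the strategy $z$ is not a best response to any $x$ supported on $BR_1(z)$. The minimax theorem gives $z'\in\Delta_n$, which we may take to be interior, with $(B(z'-z))_i>0$ for all $i\in BR_1(z)$. For $y$ near $z$ we have $BR_1(y)\subseteq BR_1(z)$, and hence $(B(z'-y))_i>0$ for all $i\in BR_1(y)$. Cover $Y$ by these neighborhoods and by the set $Y\setminus Z$, to which we assign any interior point. Averaging the assigned points by a partition of unity gives $f$. It has no fixed point on $\partial Y$.

Next we compute the degree of $y\mapsto y-f(y)$ on $Y$. If $y_\lambda\to y$ as $\lambda\to\infty$, then every limit point of $b_1(y_\lambda)$ is supported on $BR_1(y)$. By \eqref{eq:improve} and compactness there is thus $\gamma>0$ such that, for all large $\lambda$,
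\[
b_1(y)^\top B(f(y)-y)\ge\gamma\qquad\text{for all }y\in Z.
\]
The strategy $b_2(x)$ loses at most $(\ln n)/\lambda$ compared with a best response to $x$. Hence also $b_1(y)^\top B(b_2(b_1(y))-y)>0$ on $Z$ for large $\lambda$. The linear homotopy from $f$ to $b_2\circ b_1$ therefore has no fixed point on $Z$. It has none on $\partial\Delta_n$ either, since its values are interior. By \Cref{prop:compose} with $O=\{v<0\}$, the degree is $0$. Now \Cref{prop:hopf} gives a continuous map $d\colon Y\to\RR^n$ with
\[
\one^\top d(y)=0\ \text{ and }\ d(y)\ne0\ \text{ on }Y,\qquad d(y)=f(y)-y\ \text{ on }\partial Y.
\]

We now define the new rows. For $h>0$ choose finitely many points $y^j\in Y$ such that every point of $Y$ is within Euclidean distance $h$ of one of them. Let $a^j=2y^j-\|y^j\|^2\one$, so that
\begin{equation}\label{eq:voronoi}
(a^j)^\top y=\|y\|^2-\|y-y^j\|^2\qquad\text{for }y\in\Delta_n.
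\end{equation}
The vectors $a^j$ and $d(y^j)$ are bounded independently of $h$. By richness there are $\rho>0$, independent of $h$, and vectors $\xi^j\ge0$ with
\[
A^\top\xi^j=a+\rho a^j,\qquad B^\top\xi^j\in\rho\, d(y^j)+\RR\one.
\]
Here $\xi^j\ne0$, since $d(y^j)\notin\RR\one$. Choose $\eps\in(0,h)$ with $\eps\one^\top\xi^j<1$ for all $j$. Let $G_h$ be $G$ with one new row for each $j$, which puts weights $\eps\xi^j$ on the rows of $G$ and the remaining weight on the outside option.

We claim that for small $h$ every equilibrium of $G_h$ pays player~1 a positive amount. Otherwise, for a sequence $h\to0$, take an equilibrium of $G_h$ paying her at most $0$, and let $y_h$ be the strategy of player~2. Then $y_h\in Y$. By \eqref{eq:voronoi}, a new row $j$ is played only if $y^j$ is nearest to $y_h$ among the chosen points, and then $\|y^j-y_h\|\le h$. All new rows pay $O(h)$ in absolute value, so an old row is played only if $v(y_h)\ge-O(h)$. Up to a positive factor and a multiple of $\one$, the vector of payoffs to the columns is
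\[
\alpha_hB^\top x_h+(1-\alpha_h)d_h .
\]
Here $\alpha_h\in[0,1]$ is positive only if an old row is played, $x_h\in\Delta_m$ is supported on $BR_1(y_h)$, and $d_h$ is an average of vectors $d(y^j)$ with $\|y^j-y_h\|\le h$.

Pass to a convergent subsequence. In the limit, a point $y\in Y$ maximizes over $\Delta_n$ the linear function with coefficient vector
\[
w=\alpha B^\top x+(1-\alpha)d(y),
\]
where $x$ is supported on $BR_1(y)$, and $\alpha=0$ unless $y\in Z$. Since $d(y)\neq0$, it follows from \eqref{eq:improve} that $w^\top d(y)>0$. But a small step from $y$ in direction $d(y)$ stays in $\Delta_n$. This is clear if $y$ is interior to $Y$, and otherwise $y+d(y)=f(y)\in\Delta_n$. This contradiction proves the claim.

Finally, a new row pays at most $\eps(\one^\top\xi^j)v(y)$. In an equilibrium with positive payoff we therefore have $v(y)>0$, and every new row pays less than $v(y)$. No new row is played, so this is an equilibrium of $G$.
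\end{proof}

\section{Complexity of invariant outcomes in two-player games}
Let $\varphi(z_1,\dots,z_k)$ be a 3CNF formula with clauses $C_1,\dots,C_M$. We assume that these include $z_i\vee\neg z_i$ for every $i$. We first define a square game $(A_0,B_0)$, called the \emph{core}, in which both players have the $N=1+2k+M$ strategies
\[
S=\{u,\ p_1,q_1,\dots,p_k,q_k,\ c_1,\dots,c_M\}.
\]
We use the same letters for the coordinates of the strategy $y$ of player~2. To the literals we assign the linear forms
\[
\chi(z_i)=2p_i+q_i-u,\qquad \chi(\neg z_1)=3(u-p_1-q_1),\qquad\chi(\neg z_i)=p_i+2q_i-u\quad(i\ge2).
\]
Further, let $\ell=u-2\sum_jc_j$ and
\[
F_u=0,\quad F_{p_i}=u-p_i-2q_i,\quad F_{q_i}=u-2p_i-q_i,\quad F_{c_j}=u-c_j-2\sum_{l\in C_j}\chi(l).
\]
Define $A_0$ by $(A_0y)_s=F_s(y)+\ell(y)$, and let $B_0$ be the identity matrix. All entries are integers of absolute value at most $21$.

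Call variable $i$ \emph{high}, \emph{low}, or \emph{middle} if $(p_i,q_i)$ is $(u,0)$, $(0,u)$, or $(u/3,u/3)$, respectively. We regard $z_i$ as true when $i$ is high, $\neg z_i$ as true when $i\geq2$ is low, and $\neg z_1$ as true when variable $1$ is middle. In each of these states, $\chi(l)$ is $u$ if $l$ is true and $0$ otherwise.

\begin{lemma}\label{lem:core}
Let $\delta=\kappa/N^2$ for a sufficiently small absolute constant $\kappa>0$, and let $|t|\le\delta$. In any game whose entries are within $\delta$ of $(A_0,B_0)$, no equilibrium pays player~1 exactly $t$, and the equilibria paying her more than $t$ have total index $\gap(\varphi)$.
\end{lemma}

\begin{proof}
Let $(x,y)$ be an equilibrium. If $y_s>0$, then $x_s\ge\max_{s'}x_{s'}-2\delta>0$. Row $s$ is then a best response, and so
\[
F_s(y)\ge\max_{s'}F_{s'}(y)-2\delta\ge-2\delta.
\]
This gives $p_i,q_i\le u+2\delta$, and then $c_j=O(u+\delta)$. Since the coordinates sum to $1$, we get $u=\Omega(1/N)$. In particular $u>0$, and the displayed inequality for $s=u$ gives
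\[
F_s(y)\le2\delta\ \text{ for all }s,\qquad |F_s(y)|\le2\delta\ \text{ for }s\in\supp(y).
\]
Thus $p_i$ and $q_i$ are not both zero. According to which of them are positive, $(p_i,q_i)$ is within $O(\delta)$ of the high, low, or middle state. It follows that $c_j=u+O(\delta)$ if $C_j$ has no true literal in these states, and $c_j=0$ otherwise. If $\nu$ clauses have no true literal, then
\[
\ell(y)=(1-2\nu)u+O(N\delta).
\]
For small $\kappa$ we obtain $|\ell(y)|\geq u/2>2\delta$. Row $u$ is played, so the payoff of player~1 is within $\delta$ of $\ell(y)$. It therefore differs from $t$, and exceeds $t$ exactly when $\ell(y)>0$. This holds along the whole segment from the given game to $(A_0,B_0)$. By \Cref{prop:index}(i), it suffices to compute the total index in $\{\ell>0\}$ for $(A_0,B_0)$.

The argument above with $\delta=0$ shows that $y$ is then one of $3^k$ points, one for each choice of states. At each of them $F_s(y)=0$ on $I=\supp(y)$ and $F_s(y)<0$ elsewhere. Hence each is part of exactly one equilibrium, which has $x$ uniform on $I$ and is quasi-strict.

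Let $U=V$ have the columns $e_s-e_u$ for $s\in I'=I\setminus\{u\}$. Then $U^\top B_0U$ is positive definite. Let $J=(F_s(e_{s'}))_{s,s'\in I'}$, and let $\bar y$ be the restriction of $y$ to $I'$. Since $F_s(y)=0$ on $I$,
\[
U^\top A_0U=J\,(\mathrm{Id}+\bar y\one^\top/u),
\]
and the last factor has determinant $1/u>0$. The matrix $-J$ is block triangular. It has a diagonal block $\left(\begin{smallmatrix}1&2\\2&1\end{smallmatrix}\right)$ for every middle variable, and its other diagonal blocks equal $(1)$. The equilibrium is therefore regular. By \Cref{prop:index}(iii), its index is $+1$ or $-1$ according as the number of middle variables is even or odd.

Finally, $\ell(y)>0$ exactly when every clause has a true literal. By the clauses $z_i\vee\neg z_i$, these equilibria correspond to the satisfying assignments of $\varphi$. Only variable $1$ can then be middle, and it is so exactly when $z_1=0$. The total index is $\gap(\varphi)$.
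\end{proof}

We extend the core to a game $G$ by giving each player $4N$ \emph{auxiliary} strategies, whose only purpose is to ensure richness. There are two for every $s\in S$ and each sign. Against the core strategies of the opponent, the payoff vectors of the owner and of the opponent are
\[
(-30\cdot\one\pm e_s,\ 0)\qquad\text{and}\qquad(-30\cdot\one,\ \pm e_s).
\]
When two auxiliary strategies meet, both players receive $-30$. Every auxiliary strategy is strictly dominated by every core strategy, and player~2 never receives more than $1$ in $G$.

The game tree $\Gamma_\varphi$ is as follows. First player~2 may choose \textsf{Stop}, with outcome $\sigma=(0,2)$. If he does not, player~1 may choose \textsf{Out}, with outcome $o=(0,3)$. If she does not, the players choose simultaneously in $G$.

\begin{lemma}\label{lem:tree}
Let $\Gamma$ be obtained from $\Gamma_\varphi$ by changing each payoff by at most $\delta$, and keep the names $\sigma$ and $o$ for the two changed outcomes. These are exactly the Nash equilibrium outcomes of $\Gamma$. The outcome $\sigma$ is invariant if and only if $\gap(\varphi)\ne0$, and $o$ is invariant if and only if $\gap(\varphi)\ne1$.
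\end{lemma}

\begin{proof}
Write $g=\gap(\varphi)$, and let $G=(A,B)$ now denote the changed subgame. Let $G_1$ be $G$ with the constant row \textsf{Out} added. Up to duplicates, the normal form of $\Gamma$ is $G_1$ with the constant column \textsf{Stop} added. The auxiliary strategies remain strictly dominated in $G$, so \Cref{lem:core} applies to $G$ with $t=o_1$.

Both outcomes arise from quasi-strict equilibria. Against the uniform distribution on all rows, \textsf{Stop} is the only best response. For $o$, take the equilibrium strategy $y$ of the unchanged core in which all variables are low. It satisfies $\max_s(A_0y)_s=\ell(y)\le-1/N$. Hence \textsf{Out} is the only best response to $y$, and this remains so when weight $1/(200N)$ is spread uniformly over the columns of $G$.

Consider an equilibrium of $G_1$ in which some row of $G$ is played. Conditioning on this event gives an equilibrium of $G$ that pays player~1 at least $o_1$, and hence more than $o_1$. So \textsf{Out} is not a best response. These equilibria of $G_1$ are thus the equilibria of $G$ paying more than $o_1$. They pay player~2 less than $\sigma_2$, and by \Cref{prop:index}(ii) they have total index $g$. The other equilibria of $G_1$ form a convex set with outcome $o$, which must have index $1-g$.

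In the same way, an equilibrium of $\Gamma$ in which a column of $G$ is played gives an equilibrium of $G_1$ paying player~2 at least $\sigma_2$. Then \textsf{Out} is played with probability $1$, and \textsf{Stop} is not a best response. The remaining equilibria of $\Gamma$ form a convex set with outcome $\sigma$. So $\Gamma$ has two components, with outcomes $o$ and $\sigma$ and indices $1-g$ and $g$. \Cref{prop:index}(iv) now gives both ``if'' statements.

Suppose $g=1$. We apply \Cref{lem:zero} to $G$ without its auxiliary columns, with outside option \textsf{Out}. Only richness remains to be checked. Subtract $o_1$ from the payoffs of player~1, and regard each auxiliary row as a point of $\RR^{2N}$. These points are within $2\delta$, in every coordinate, of the vertices of the unit cross-polytope centered at $(-30\cdot\one,0)$. Since $\|w\|_\infty-2\delta\|w\|_1>0$ for every nonzero $w\in\RR^{2N}$, this center is interior to their convex hull. Thus the game is rich.

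Add the rows given by the lemma to $G$. Each puts positive weight on rows of $G$, so the auxiliary columns remain strictly dominated. Using the resulting game as the last subgame gives a tree equivalent to $\Gamma$. Every equilibrium of this subgame pays player~1 more than $o_1$ and player~2 less than $\sigma_2$. In every subgame perfect equilibrium, player~1 therefore declines \textsf{Out} and player~2 chooses \textsf{Stop}. Hence $o$ is not invariant.

Suppose $g=0$. We exchange the roles of the players and apply \Cref{lem:zero} to $G_1$ without its auxiliary rows, with outside option \textsf{Stop}. Again only richness remains. Subtract $\sigma_2$ from the payoffs of player~2 and $o_1$ from those of player~1, which does not change the cone in question. On the rows in $S$, the convex hull of the auxiliary columns has $(-32\cdot\one,0)$ in its interior, as before. On the row \textsf{Out}, a combination of columns of total weight $\mu$ gives the pair $(\mu(o_2-\sigma_2),0)$. Varying $\mu$ around $1$, and varying the constant $c$ in the definition of the cone, supplies these two remaining coordinates. Thus the game is rich, with $a=(-32\cdot\one,\,o_2-\sigma_2)$.

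Add the columns given by the lemma to $G_1$. The auxiliary rows remain strictly dominated. Consider the tree in which player~2 either chooses \textsf{Stop} or enters the resulting simultaneous game. It is equivalent to $\Gamma$, and every subgame perfect equilibrium pays player~2 more than $\sigma_2$. Hence $\sigma$ is not invariant.
\end{proof}

The equivalent trees in this proof may be very large, but the reduction never constructs them. For the upper bound, we express indices as signed counts.

\begin{lemma}\label{lem:count}
There is a polynomial-time algorithm that, given a two-player extensive form game $\Gamma$ with rational data and a string of a fixed polynomial length, either rejects or outputs an outcome and a sign. If $\Gamma$ is generic, then for every outcome $\omega$ the signs of the strings with output $\omega$ sum to the total index of the components with outcome $\omega$.
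\end{lemma}

\begin{proof}
We use the sequence form~\cite{vSt96}. The players choose $x$ and $y$ from polytopes of polynomial description size, whose faces are determined by supports, and receive $x^\top Ay$ and $x^\top By$. The index may be computed on these polytopes, and agrees with the index in the normal form~\cite{Pah23}. Add $\beta_1^\top x$ to the payoff of player~1 and $\beta_2^\top y$ to that of player~2.

Fix a pair of faces, with bases $U$ and $V$ of their direction spaces. An equilibrium in their relative interiors solves the square linear system
\begin{equation}\label{eq:faces}
U^\top(Ay+\beta_1)=0,\qquad V^\top(B^\top x+\beta_2)=0
\end{equation}
on the product of their affine hulls. If this system is singular, it is solvable only for $\beta=(\beta_1,\beta_2)$ in some hyperplane. Otherwise its solution is affine in $\beta$. The payoff difference between a vertex outside a player's face and the face itself is then also affine in $\beta$. It is not constant, since changing $\beta$ orthogonally to the faces leaves the solution fixed and can change this difference. Hence, for $\beta$ outside finitely many hyperplanes, all equilibria are regular and each pair of faces carries at most one.

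The vector $\beta=(\eps,\eps^2,\eps^3,\dots)$ avoids these hyperplanes for all small $\eps>0$. The algorithm reads its string as a pair of supports. It rejects if they do not define faces or if \eqref{eq:faces} is singular. Otherwise it computes the solution as a vector of polynomials in $\eps$. It checks that, for all small $\eps>0$, the solution has the given supports and consists of best responses. Best responses are found by dynamic programming, comparing polynomials lexicographically. The algorithm rejects if a check fails, and otherwise outputs the outcome at $\eps=0$ and the sign in \Cref{prop:index}(iii).

By \Cref{prop:index}(i), the signs of the equilibria converging to a component sum to its index. In a generic game each component has a single outcome, and the lemma follows.
\end{proof}

\mainthm*

\begin{proof}
Given $\varphi$, find an invariant outcome of $\Gamma_\varphi$, or of any game within $\delta$ of it. Answer $1$ if the outcome is $\sigma$ and $0$ if it is $o$. By \Cref{lem:tree} this solves \GapSAT. This proves $\SPP$-hardness, and \Cref{thm:to} gives $\PH$-hardness under randomized reductions.

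For the upper bound, the signs in \Cref{lem:count} sum to $1$, so the number of accepted strings is odd. Write outcomes in a canonical encoding of fixed polynomial length. Using the $\parP$ oracle, extend a prefix of an encoding one bit at a time, so that the number of strings whose output has this prefix stays odd. We end with an outcome of odd total index. Some component with this outcome has nonzero index, and the outcome is invariant by \Cref{prop:index}(iv).
\end{proof}

Suppose the game has only two equilibrium outcomes $\omega_0$ and $\omega_1$, given as part of the input. By \Cref{lem:count}, the total index $g$ of $\omega_1$ is a $\GapP$ function, and $\omega_0$ has total index $1-g$. If $b$ is any valid answer to the corresponding instance of \GapSAT, then $\omega_b$ has nonzero index and is invariant. Selecting between two outcomes is therefore polynomial-time equivalent to \GapSAT.

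\section{Complexity of deciding whether refined equilibria exist}
Let $C$ be an $n$-player game. An \emph{objection} of a player is an additional pure strategy for which we specify only her own payoff, against the strategies of the others in $C$. Given a list of objections, an equilibrium of $C$ is \emph{unopposed} if no objection pays its owner more than the equilibrium does. It is \emph{strictly unopposed} if every objection pays less.

\begin{lemma}\label{lem:plant}
Let $\cR$ satisfy \textup{(R1)} and \textup{(R2)}, and fix an $n$-player game $H$ with rational payoffs and $\cR(H)=\varnothing$. From $C$ and its objections one can construct in polynomial time a game $G$ with the following properties. If $C$ has a regular, strictly unopposed equilibrium, then $\cR(G)\ne\varnothing$. If $C$ has no unopposed equilibrium, then $\cR(G)=\varnothing$.
\end{lemma}

\begin{proof}
Let the payoffs of $H$ lie in $(-K,K)$. Add a common constant to the payoffs of $C$ and of the objections to make them positive. In $G$, each player has her strategies from $H$, her strategies from $C$, and her objections. A strategy from $H$ pays as in $H$ if all other players choose from $H$, and pays $0$ otherwise. Any other strategy has its given payoff if all other players choose from $C$, and pays $-K$ otherwise.

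A regular, strictly unopposed equilibrium of $C$ is a regular equilibrium of $G$, and so belongs to $\cR(G)$.

Now suppose that in an equilibrium of $G$ some player uses a strategy outside $H$. Strategies from $H$ pay more than $-K$, so each of the other players chooses from $C$ with positive probability. Applying this argument to one of them shows that the first player does too. Condition every player on choosing from $C$. For each player, the payoffs of her strategies outside $H$ are a common increasing affine function of their payoffs against the conditioned profile. That profile is therefore an unopposed equilibrium of $C$.

If there is no such equilibrium, every equilibrium of $G$ is thus supported in $H$. All other strategies then pay $-K$ and are not best responses. By (R2), $\cR(G)\subseteq\cR(H)=\varnothing$.
\end{proof}

To obtain a regular equilibrium we need equations with a nonsingular solution. A zero of a sum of squares is singular, so we replace it by a critical point of a deformed polynomial, as is customary in real algebraic geometry. A $2$-adic argument shows that an explicit deformation suffices.

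\begin{lemma}\label{lem:regular}
From a polynomial $p$ as in \Cref{thm:quartic} one can compute in polynomial time an integer $R$ and a map $Q\colon\RR^d\to\RR^d$ given by rational polynomials of degree at most $2$, with the following properties. If $p$ has no real zero, then neither does $Q$. Otherwise $Q$ has a zero in $[-R,R]^d$ at which its Jacobian is nonsingular.
\end{lemma}

\begin{proof}
Let $p$ have $k$ variables. A nonzero minimum of $p$ on $[-3k,3k]^k$ is at least doubly exponentially small in a fixed polynomial of the input size~\cite{JPT13}. We can therefore compute a polynomially bounded $T$ such that, with $\eps=2^{-2^T}$, either $p$ has a zero or $p>3k\eps$ on this box. Let
\[
r(x)=\frac16\sum_{i=1}^k(x_i^6-6x_i+5).
\]
Every summand is nonnegative, $r\le2k$ on $[-1,1]^k$, and $r(x)\le3k$ implies $\|x\|_\infty\le3k$. Consider the square system in $\eps_0,\dots,\eps_T$, $x$, and $w$ given by
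\[
\eps_0=\tfrac12,\qquad \eps_{j+1}=\eps_j^2,\qquad \partial_ip(x)+\eps_T(x_i^5-1)=0,\qquad w^2=3k\eps_T-p(x)-\eps_Tr(x).
\]
A real solution has $\eps_T=\eps$, $r(x)\le3k$, and $p(x)\le3k\eps$. So it can exist only if $p$ has a zero.

Conversely, suppose $p$ has a zero in the unit ball. Then $p+\eps r$ attains a global minimum of value at most $2k\eps$. A minimizer $x$ gives a solution with $w\ne0$. The Jacobian is block triangular, and it suffices to show that the Hessian of $\eps^{-1}p+r$ at $x$ is nonsingular.

Extend the $2$-adic absolute value $|\cdot|_2$ from $\mathbb Q$ to $\RR$. We have $|\eps^{-1}|_2<1$ and
\[
x_i^5-1+\eps^{-1}\partial_ip(x)=0\qquad\text{for all }i,
\]
where $\partial_ip$ has integer coefficients and degree at most $3$. If $\max_i|x_i|_2>1$, then for a maximizing $i$ the term $x_i^5$ is strictly larger than all other terms, which is impossible. So $|x_i|_2\le1$ for all $i$. It follows that $|x_i^5-1|_2<1$, and hence $|x_i|_2=1$. The Hessian is the diagonal matrix with entries $5x_i^4$, of absolute value $1$, plus a matrix whose entries have absolute value less than $1$. Its determinant has absolute value $1$ and is thus nonzero.

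Finally, compute each monomial of degree above $2$ by new variables, each set equal to the product of two earlier ones. This keeps the system square and preserves both solvability and nonsingularity. All monomials have degree at most $7$, so we may take $R=(3k)^7$.
\end{proof}

\dichotomy*

\begin{proof}
Suppose $\cR(H)=\varnothing$ for some $H$ with rational payoffs. We construct games $C$ with objections and apply \Cref{lem:plant}.

Let $n\ge3$, and take $Q$ and $R$ from \Cref{lem:regular}. Players $1$, $2$, and $3$ have strategies $0,\dots,d$ and mixed strategies $x$, $y$, and $z$. Any further players have one strategy and payoff $0$. Define
\[
\zeta_j(x)=2d(d+1)R\Bigl(x_j-\frac1{d+1}\Bigr),\qquad j=1,\dots,d.
\]
Every point of $[-R,R]^d$ equals $\zeta(x)$ for a distribution $x$ with all coordinates at least $1/(2d+2)$. Choose bilinear forms $q_j$ with coefficients in $[-1,1]$ such that $q_j(x,x)$ is a positive multiple of $Q_j(\zeta(x))$ on the simplex. Strategy $0$ pays $0$. Strategy $j\ge1$ pays the three players
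\[
y_j-z_j,\qquad z_j-x_j,\qquad q_j(x,y),
\]
respectively. For every strategy of every opponent, a player has an objection that pays $2-8(d+1)$ if the opponent uses that strategy, and $2$ otherwise.

The payoffs of $C$ lie in $[-1,1]$, so an unopposed equilibrium is fully mixed. It then satisfies $x=y=z$ and $Q(\zeta(x))=0$. Conversely, a nonsingular zero of $Q$ in $[-R,R]^d$ gives a fully mixed equilibrium with payoff $0$, at which all objections pay at most $-2$. A vector in the kernel of the Jacobian of its indifference equations has equal $x$-, $y$-, and $z$-parts, and these lie in the kernel of the Jacobian of $Q\circ\zeta$. The equilibrium is therefore regular. This proves $\exists\RR$-hardness.

For $n=2$ we reduce from deciding whether a graph has a clique of size $k\geq2$. Both players choose a vertex. Both receive $1$ if the vertices are equal, $0$ if they are adjacent, and $-1$ otherwise. Let $\eta=1/(4k^2)$. Each player has an objection with constant payoff $1/k-\eta$. For every vertex $w$ she also has one that pays $1+(2/\eta)(y_w-1/k-\eta)$ against the mixed strategy $y$ of the opponent.

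Playing uniformly on a common $k$-clique is a regular, strictly unopposed equilibrium. Conversely, let $(x,y)$ be unopposed. Then all probabilities are at most $1/k+\eta$, and every $w\in\supp(x)$ pays at least $1/k-\eta$. Hence $y_w\ge1/k-\eta>2\eta$, while $y$ puts weight at most $2\eta$ on the other vertices not adjacent to $w$. So $\supp(x)$ is a clique. It has at least $k$ vertices, since $(k-1)(1/k+\eta)<1$.
\end{proof}

We end by checking the examples from the introduction; see~\cite{vD91} for definitions. Conditions (R1) and (R2) are immediate for regular and quasi-strict equilibria. Regular equilibria are essential and strictly perfect~\cite[Chapter~2]. Essential equilibria satisfy (R2) because inferior strategies are unused in nearby equilibria of nearby games. For strictly perfect equilibria, (R2) follows by letting the trembles on the deleted strategies tend to zero. Regular, essential, and strictly perfect equilibria may fail to exist already for two players, and quasi-strict equilibria for three~\cite{vD91}. Adding players with a single strategy extends these examples to larger $n$.

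The \emph{test set} of an equilibrium consists of the profiles in which one player switches to a pure best response. In a test-set equilibrium, no player's strategy is weakly dominated on this set. By linear programming duality, this means that each strategy is a best response to some distribution with full support on the test set. Existence is therefore in $\exists\RR$. A quasi-strict equilibrium is itself such a mixture of its test set, which gives (R1). Deleting inferior strategies leaves the test set unchanged, which gives (R2). Since test-set equilibria may fail to exist for three players~\cite{MM18}, deciding their existence is $\exists\RR$-complete for every fixed $n\ge3$.

\section*{AI methodology}
This paper, including its proofs, was produced by an AI system. The proofs have not been checked by a human or by a proof assistant.

\begin{thebibliography}{ZAF+26}\small
\bibitem[BH22]{BH22} M.~L.~T. Berthelsen and K.~A. Hansen. On the computational complexity of decision problems about multi-player Nash equilibria. \emph{Theory Comput. Syst.} 66, 2022.
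\bibitem[CDT09]{CDT09} X. Chen, X. Deng, and S.-H. Teng. Settling the complexity of computing two-player Nash equilibria. \emph{J. ACM} 56, 2009.
\bibitem[CS08]{CS08} V. Conitzer and T. Sandholm. New complexity results about Nash equilibria. \emph{Games Econ. Behav.} 63, 2008.
\bibitem[DGP09]{DGP09} C. Daskalakis, P.~W. Goldberg, and C.~H. Papadimitriou. The complexity of computing a Nash equilibrium. \emph{SIAM J. Comput.} 39, 2009.
\bibitem[DR03]{DR03} S. Demichelis and K. Ritzberger. From evolutionary to strategic stability. \emph{J. Econ. Theory} 113, 2003.
\bibitem[FFK94]{FFK94} S. Fenner, L. Fortnow, and S. Kurtz. Gap-definable counting classes. \emph{J. Comput. Syst. Sci.} 48, 1994.
\bibitem[GPS13]{GPS13} P.~W. Goldberg, C.~H. Papadimitriou, and R. Savani. The complexity of the homotopy method, equilibrium selection, and Lemke--Howson solutions. \emph{ACM Trans. Econ. Comput.} 1, 2013.
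\bibitem[GW97]{GW97} S. Govindan and R. Wilson. Equivalence and invariance of the index and degree of Nash equilibria. \emph{Games Econ. Behav.} 21, 1997.
\bibitem[GW05]{GW05} S. Govindan and R. Wilson. Essential equilibria. \emph{Proc. Natl. Acad. Sci. USA} 102, 2005.
\bibitem[GW06]{GW06} S. Govindan and R. Wilson. Sufficient conditions for stable equilibria. \emph{Theor. Econ.} 1, 2006.
\bibitem[GW08]{GW08} S. Govindan and R. Wilson. Metastable equilibria. \emph{Math. Oper. Res.} 33, 2008.
\bibitem[GW12]{GW12} S. Govindan and R. Wilson. Axiomatic equilibrium selection for generic two-player games. \emph{Econometrica} 80, 2012.
\bibitem[GZ89]{GZ89} I. Gilboa and E. Zemel. Nash and correlated equilibria: Some complexity considerations. \emph{Games Econ. Behav.} 1, 1989.
\bibitem[HH02]{HH02} E. Hauk and S. Hurkens. On forward induction and evolutionary and strategic stability. \emph{J. Econ. Theory} 106, 2002.
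\bibitem[Hir76]{Hir76} M.~W. Hirsch. \emph{Differential Topology}. Springer, 1976.
\bibitem[HMS10]{HMS10} K.~A. Hansen, P.~B. Miltersen, and T.~B. S{\o}rensen. The computational complexity of trembling hand perfection and other equilibrium refinements. In \emph{SAGT}, 2010.
\bibitem[HN26]{HN26} K.~A. Hansen and X. Nie. On existence and computational complexity of quasi-strict equilibria. arXiv:2611.06350, 2026.
\bibitem[JPT13]{JPT13} G. Jeronimo, D. Perrucci, and E. Tsigaridas. On the minimum of a polynomial function on a basic closed semialgebraic set and applications. \emph{SIAM J. Optim.} 23, 2013.
\bibitem[KM86]{KM86} E. Kohlberg and J.-F. Mertens. On the strategic stability of equilibria. \emph{Econometrica} 54, 1986.
\bibitem[KW82]{KW82} D.~M. Kreps and R. Wilson. Sequential equilibria. \emph{Econometrica} 50, 1982.
\bibitem[McL18]{McL18} A. McLennan. \emph{Advanced Fixed Point Theory for Economics}. Springer, 2018.
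\bibitem[Mer89]{Mer89} J.-F. Mertens. Stable equilibria---a reformulation, Part~I. \emph{Math. Oper. Res.} 14, 1989.
\bibitem[MM18]{MM18} P. Milgrom and J. Mollner. Equilibrium selection in auctions and high stakes games. \emph{Econometrica} 86, 2018.
\bibitem[MT10]{MT10} A. McLennan and R. Tourky. Simple complexity from imitation games. \emph{Games Econ. Behav.} 68, 2010.
\bibitem[Pah23]{Pah23} L. Pahl. Polytope-form games and index/degree theories for extensive-form games. \emph{Games Econ. Behav.} 141, 2023.
\bibitem[PP25]{PP25} L. Pahl and C. Pimienta. Robust equilibria in generic extensive-form games. arXiv:2412.18449, 2025.
\bibitem[Rit02]{Rit02} K. Ritzberger. \emph{Foundations of Non-Cooperative Game Theory}. Oxford University Press, 2002.
\bibitem[Sch13]{Sch13} M. Schaefer. Realizability of graphs and linkages. In \emph{Thirty Essays on Geometric Graph Theory}. Springer, 2013.
\bibitem[Sha74]{Sha74} L.~S. Shapley. A note on the Lemke--Howson algorithm. \emph{Math. Program. Study} 1, 1974.
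\bibitem[S{\o}r12]{Sor12} T.~B. S{\o}rensen. Computing a proper equilibrium of a bimatrix game. In \emph{EC}, 2012.
\bibitem[TO92]{TO92} S. Toda and M. Ogiwara. Counting classes are at least as hard as the polynomial-time hierarchy. \emph{SIAM J. Comput.} 21, 1992.
\bibitem[vD91]{vD91} E. van Damme. \emph{Stability and Perfection of Nash Equilibria}. Springer, second edition, 1991.
\bibitem[vSc05]{vSc05} A. von Schemde. \emph{Index and Stability in Bimatrix Games}. Springer, 2005.
\bibitem[vSt96]{vSt96} B. von Stengel. Efficient computation of behavior strategies. \emph{Games Econ. Behav.} 14, 1996.
\bibitem[ZAF+26]{ZAF26} B.~H. Zhang, I. Anagnostides, K. Fragkia, M.-F. Balcan, and T. Sandholm. The complexity of proper equilibrium in extensive-form and polytope games. arXiv:2602.10096, 2026.
\end{thebibliography}

\end{document}
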